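\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\i{^{-1}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\th{\theta}
\def\e{\epsilon}
\def\Fq{\mathbb F_q}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\CA{\mathcal A}\def\CE{\mathcal E}\def\CF{\mathcal F}\def\CK{\mathcal K}
\def\CL{\mathcal L}\def\CM{\mathcal M}\def\CN{\mathcal N}\def\CR{\mathcal R}
\def\CU{\mathcal U}\def\CH{\mathcal H}
\def\bG{\mathbf G}\def\bT{\mathbf T}\def\bU{\mathbf U}\def\bN{\mathbf N}\def\bZ{\mathbf Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetric spaces for parahoric groups]{Symmetric spaces for parahoric and other linear algebraic groups}
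\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Nie recently extended Lusztig's formula for symmetric spaces to deep level Deligne-Lusztig representations of constant groups over $\Fq[t]/(t^{r+1})$. In odd characteristic we prove the formula for all parahoric groups, involutions and characters, and in fact for all connected linear algebraic groups over $\Fq$. We deduce a multiplicity formula for supercuspidal representations attached to unramified tori, valid for every odd $p$.
\end{abstract}
\maketitle

\section{Introduction}
Deep level Deligne-Lusztig representations go back to Lusztig \cite{Lu79}, \cite{Lu04}, who carried the construction of \cite{DL76} over to finite local rings. Chan and Ivanov \cite{CI21} treated parahoric groups. Following Chen and Stasinski \cite{CS17}, Nie \cite{Nie24} introduced a variant $\CR(\phi)$ for characters $\phi$ with a Howe factorization \cite{Kal19}. Liu, Nie and Yu \cite{LNYa}, \cite{LNYb} extended it to all characters and used it to construct supercuspidal representations in every residue characteristic.

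\subsection{The main results}\label{main}
Liu and Nie \cite[Theorem 4.4]{LN26} computed the multiplicity in $\CR(\phi)$ of the trivial character of a symmetric subgroup. They work over $\Fq[t]/(t^{r+1})$ with $q$ odd. Their group and involution are defined over $\Fq$, and $\phi$ has a Howe factorization. They note that their method covers three further families of symmetric pairs, pose the general parahoric case as a problem, and express the hope for a geometric approach to the work of Hakim and Murnaghan \cite{HM08}. We solve the problem, and we give such an approach for unramified tori.

Let $k$ be a non-archimedean local field whose residue field $\Fq$ has odd characteristic $p$. Let $\breve k$ be the completed maximal unramified extension, with Frobenius $F$. Let $\bG=\bG(\breve k)$ be a connected reductive $k$-group, $\bT$ an unramified maximal $k$-torus, and $x$ an $F$-fixed point of its reduced apartment. For an integer $r\ge0$ put $G=\bG_{x,0}/\bG_{x,r+}$. Let $T\subseteq G$ be the image of the parahoric $\bT_0$, and $S$ the maximal torus of $T$.

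Let $\phi:T^F\to\Ql^\times$ be any character, $\ell\ne p$. For a root $\a$ let $r_\a\ge0$ be the least integer such that $\phi\circ N_{k'/k}\circ\a^\vee$ is trivial on $1+\mathfrak p_{k'}^{r_\a+1}$, where $k'/k$ is a finite unramified splitting field. Let $\Phi_\phi$ be the set of roots $\a$ that are gradients of affine roots with value $r_\a/2$ at $x$. Fix a positive system.

Let $\th$ be any involution of $G$ over $\Fq$. Put $\th_w=\Ad(w)\th\Ad(w)\i$ and $\Theta=\{w\in G;\ \th_w(S)=S\}$. For $w\in\Theta^F$ put
\begin{gather*}
\Phi_w=\{\a\in\Phi_\phi;\ \a>0>F\i\a,\ \th_w\a=-\a\},\\
n_w=|\Phi_w|,\qquad \e_w=\prod_{\a\in\Phi_w}\a .
\end{gather*}
Then $\e_w$ takes values $\pm1$ on $S^{\th_w}$, and we inflate it to $T^{\th_w}$. Let $H$ be an $F$-stable group with $G^{\th,\circ}\subseteq H\subseteq G^\th$, and $\chi$ a character of $H^F$ of order prime to $p$. Let $\Theta_{\phi,\chi}$ be the set of $w\in\Theta^F$ such that $\phi=\e_w\cdot{}^w\chi$ on $(T\cap{}^wH)^F$.

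\begin{theorem}\label{A}
For every character $\phi$ of $T^F$,
\begin{equation}\label{formula}
\langle\CR_T^G(\phi),\chi\rangle_{H^F}=\sum_{w\in T^F\backslash\Theta_{\phi,\chi}/H^F}(-1)^{n_w}.
\end{equation}
\end{theorem}

For elliptic $\bT$ and a convex Borel subgroup, $\CR_T^G(\phi)$ is Lusztig's original representation \cite[\S4]{LNYb}. The formula can fail if $p=2$ or if $p$ divides the order of $\chi$, see \S\ref{sharp}. The parahoric structure, however, is not needed.

\begin{theorem}[cf. Theorem \ref{general}]\label{B}
Let $G$ be any connected linear algebraic group over $\Fq$, with $q$ odd. Let $T$ be the centralizer of an $F$-stable maximal torus $S$, and $\phi$ a character of $T^F$ trivial on $[T,T]^F$. Then \eqref{formula} holds, with $\CR_T^G(\phi)$, $n_w$ and $\e_w$ defined as in \S\ref{sec:DL} and \S\ref{sec:mult}.
\end{theorem}

This covers all characters for parahorics of arbitrarily ramified groups, where $T$ is commutative.

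Return to $\bG$, with center $\bZ$. Suppose that $\bT$ is elliptic and that $\phi$ is a character of $\bT^F$ of depth at most $r$ whose restriction to $\bT_0^F$ has trivial stabilizer in $N_\bG(\bT)^F/\bT^F$. Let $\bZ^F$ act on $\CR_T^G(\phi)$ by $\phi$. By \cite[Theorem 1.4 and \S4]{LNYb},
$\pi(\phi)=\pm\cind_{\bZ^F\bG_{x,0}^F}^{\bG^F}\CR_T^G(\phi)$ is irreducible and supercuspidal.

\begin{theorem}\label{C}
Let $\th$ be any $k$-involution of $\bG$. Let $\Theta_\phi$ be the set of $w\in\bG^F$ such that $\th_w(\bT)=\bT$ and $\phi=\e_w$ on $(\bT^{\th_w})^F$. Then
\[\dim\Hom_{(\bG^\th)^F}(\pi(\phi),1)=|\bT^F\backslash\Theta_\phi/(\bG^\th)^F|.\]
\end{theorem}

For reductive $G$, Theorem \ref{B} is due to Lusztig \cite{Lu90}, and the twist by $\chi$ to Hakim and Lansky \cite{HL12}. Z.~Yu \cite{Yu26} treated the subfield pair in positive depth for good $p$ and large $q$. For regular supercuspidals, including those attached to tamely ramified tori, a formula of the shape of Theorem \ref{C} is due to Hakim \cite{Hak18}. Theorem \ref{C} needs no Howe factorization, so it also applies at bad odd primes.

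The passage to unipotent elements, the variety $\Sigma$ and the torus action on its strata are Lusztig's, as in \cite{LN26}. The use of local coefficients follows \cite{LNYb}. We add two ingredients. One is a Bruhat lemma for polarizations (Theorem \ref{bruhat}), proved by Clifford theory in the manner of Boyarchenko \cite{Boy10} and Deshpande \cite{Des13}. The other is a computation of the signs by Artin vanishing, modelled on the intertwining functors of Beilinson and Bernstein \cite{BB83}. The use of odd order to pass from distinction to intertwining comes from \cite{HM08}.

\subsection{Structure of the paper}
Polarizations are studied in \S\ref{sec:pol}, and their orbits on the symmetric quotient in \S\ref{sec:sym}. The representations are defined in \S\ref{sec:DL}. In \S\ref{sec:mult} we derive Theorems \ref{A} and \ref{B} from an identity for Green functions, which is proved in \S\ref{sec:van} and \S\ref{sec:coh}. Theorem \ref{C} is proved in \S\ref{sec:sc}.

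\section{Polarizations}\label{sec:pol}
Let $G$ be a connected linear algebraic group over $\overline{\mathbb F}_q$ and $S$ a maximal torus. Write $T=Z_G(S)=S\times T^+$ and $W=N_G(S)/T$. Subgroups are closed and reduced. We neglect Tate twists and universal homeomorphisms. For a cocharacter $\l$ of $S$ and a connected group $A$ with an $S$-action, $A(\l)$ is the connected unipotent subgroup contracted to $1$ by $\l$. Call $\l$ regular if $Z_G(\l)=T$. If $\l$ is regular and $A\subseteq G$ is unipotent, then $A\cong A(-\l)\times A^S\times A(\l)$ as varieties \cite[\S2.1]{CGP15}.

\subsection{Multiplicative local systems}
For a connected unipotent group $N$, let $N^*$ be the group of multiplicative rank one local systems on $N$. We use the following standard facts, see \cite{Boy10}. Each $\CL\in N^*$ comes from a unique connected central extension $\tilde N$ of $N$ by a finite $p$-group $C\subseteq\Ql^\times$. If $\CL\ne1$, then $R\Gamma_c(N,\CL)=0$. If $\CL$ is trivial on a connected normal subgroup, it descends to the quotient. Inner automorphisms fix $\CL$. If a group acts on $N$, the stabilizer of $\CL$ is closed and acts on $\tilde N$, fixing $C$.

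Over a finite field of definition $E$, Lang's theorem gives a surjective character $\psi:N(E)\to C$. Thus $\psi=1$ only if $\CL=1$. The character attached to an extension of $E$ of degree $m$ restricts to $\psi^m$.

\begin{lemma}\label{rigid}
(a) Let $\Gamma$ be a torus or a cyclic group of order prime to $p$, acting on a connected unipotent group $N$. Then $N^\Gamma$ is connected, and a $\Gamma$-invariant $\CL\in N^*$ is determined by its restriction to $N^\Gamma$.

(b) An $S$-stable unipotent subgroup $N\subseteq G$ is connected if $N^S$ is.

(c) If $\sigma$ is an automorphism of $G$ of order prime to $p$, the unipotent elements of $G^\sigma$ lie in $G^{\sigma,\circ}$.
\end{lemma}
\begin{proof}
(a) By \cite[\S9]{Bor91}, $\tilde N^\Gamma$ is connected and maps onto $N^\Gamma$. It contains $C$, so it is the full preimage of $N^\Gamma$. Hence $C=1$ if $\CL$ is trivial on $N^\Gamma$.

(b) Conjugacy of maximal tori in $SN^\circ$ gives $N=N^\circ N^S$.

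(c) For such an element $u$, the automorphism $\Ad(u)\sigma$ preserves a Borel subgroup $B$ \cite[7.2]{Ste68}. So do its powers $\Ad(u)$ and $\sigma$. Hence $u$ lies in the connected group $R_u(B)^\sigma$.
\end{proof}

\subsection{Isotropic subgroups}
Fix $\CL_0\in(T^+)^*$. A connected unipotent subgroup $U$ normalized by $T$ is \emph{isotropic} if some $S$-invariant $\CL_U\in U^*$ agrees with $\CL_0$ on $U^S=U\cap T^+$. By Lemma \ref{rigid}, $\CL_U$ is unique. It is therefore $T$-invariant and compatible with restriction, and we often write just $\CL$. Examples are $T^+$ and $G(\l)$. A \emph{polarization} of $\CL_0$ is an isotropic subgroup of maximal dimension.

\begin{lemma}\label{glue}
Let $N,U$ be isotropic, with $N^S\subseteq U$ or $U^S\subseteq N$. If $U$ normalizes $N$ and fixes $\CL_N$, then $NU$ is isotropic. In particular, every polarization contains $T^+$.
\end{lemma}
\begin{proof}
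By Lemma \ref{rigid}, $N\cap U$ is connected and $\CL_N=\CL_U$ on it. So the multiplicative local system $\CL_N\boxtimes\CL_U$ on $N\rtimes U$ descends to $NU$. It is $S$-invariant and equals $\CL_0$ on $(NU)^S=N^SU^S$.
\end{proof}

\subsection{A Bruhat lemma}
Let $U,U'\supseteq T^+$ be isotropic for $\CL_0,\CL_0'$ respectively, and put $P=SU$, $P'=SU'$. Say that $g$ \emph{intertwines} $U$ and $U'$ if $\CL_U={}^g\CL_{U'}$ on $(U\cap{}^gU')^\circ$. This depends only on $PgP'$.

\begin{theorem}\label{bruhat}
If $g$ intertwines two polarizations $U,U'$, then $g\in UN_G(S)U'$. Equivalently, $P\cap{}^gP'$ contains a maximal torus of $G$.
\end{theorem}

Call an isotropic $U\supseteq T^+$ \emph{good} if the conclusion holds for the pair $(U,U)$. Let $E$ be a finite field over which the objects in question are defined and $S$ splits. For a character $\xi$ of $S(E)$ put $V_\xi(U)=\Ind_{P(E)}^{G(E)}\xi\psi_U$. Call $\xi$ regular if its stabilizer in $W$ is trivial. The proportion of regular characters tends to $1$ as $E$ grows.

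\begin{lemma}\label{irr}
Let $U_0$ be good and $U$ a polarization, both for $\CL_0$. For regular $\xi$, the representation $V_\xi(U_0)$ is irreducible, and the identity double coset supports an isomorphism $V_\xi(U_0)\cong V_\xi(U)$. Moreover $V_\xi(U)$ determines $W\xi$, and $U_0$ is a polarization.
\end{lemma}
\begin{proof}
Let $P_0=SU_0$. An element $h\in G(E)$ that contributes to Mackey's formula for $\Hom(V_\xi(U_0),V_{\xi'}(U_0))$ intertwines $U_0$ with itself. So $P_0\cap{}^hP_0$ contains a maximal torus of $G$, which may be taken over $E$. Then $P_0(E)hP_0(E)$ contains some $n\in N_G(S)$, and $\xi={}^n\xi'$. Thus $V_\xi(U_0)$ is irreducible and determines $W\xi$.

By Lemma \ref{rigid}, $\psi_U=\psi_{U_0}$ on $(U\cap U_0)(E)$. This gives an embedding $V_\xi(U_0)\to V_\xi(U)$. As $\dim U\ge\dim U_0$, comparing degrees shows that it is bijective and that $\dim U=\dim U_0$.
\end{proof}

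\begin{lemma}\label{count}
Let $P=S\ltimes U$ and $P'=S'\ltimes U'$ be connected solvable subgroups of the same rank. Let $\CL\in U^*$ and $\CL'\in U'^*$ be invariant under $S$ and $S'$, and agree on $(U\cap U')^\circ$. Define regular characters by faithful actions of finite groups $W,W'$ on $S,S'$. If $D=P\cap P'$ has smaller rank, then for suitable arbitrarily large $E$ there is a regular $\xi$ such that $\xi\psi=\xi'\psi'$ on $D(E)$ for more than $|W'|$ regular $\xi'$.
\end{lemma}
\begin{proof}
Put $D_u=U\cap U'$. The character $\psi/\psi'$ is trivial on $D_u^\circ(E)$. Enlarge $E$ until each component of $D_u$ has a rational point, and then by a degree divisible by a high power of $p$. Now $\psi=\psi'$ on $D_u(E)$, also over all larger fields.

The $p'$-group $D(E)/D_u(E)$ embeds in $S(E)$ and in $S'(E)$, and the required equality says that $\xi$ and $\xi'$ agree on it. Such pairs $(\xi,\xi')$ form a group that maps onto both character groups, with fibers whose size tends to infinity with $E$. For large $E$, at least half of the pairs have both entries regular.
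\end{proof}

\begin{proof}[Proof of Theorem \ref{bruhat}]
It suffices to find a good subgroup for every $\CL_0$. Indeed, if the theorem then failed, Lemma \ref{count} would make one $V_\xi(U)$ isomorphic to $V_{\xi'}(U')$ for more than $|W|$ regular $\xi'$, against Lemma \ref{irr}. We use induction on $\dim G$.

\emph{Case 1: some normal isotropic subgroup $N$ has $\CL_N$ not fixed by $G$.} Let $K\supseteq TN$ be the identity component of the stabilizer, and $U$ a polarization in $K$. By Lemma \ref{glue}, $N\subseteq U$. If $g\in G$ intertwines $U$ with itself, it fixes $\CL_N$. By conjugacy of maximal tori, $g=hn$ with $h\in K$ and $n\in N_G(S)$ normalizing $K$. Now $h$ intertwines the polarizations $U$ and ${}^nU$ of $K$. By induction $h\in UN_K(S)\,{}^nU$. So $U$ is good in $G$.

\emph{Case 2: there is no such subgroup.} Let $N$ be normal isotropic of maximal dimension, and $\l$ regular. By Lemma \ref{glue}, the groups $NG(\pm\l)T^+$ are isotropic. Let $R=R_u(G)$ and let $Z/N$ be the connected center of $R/N$. For $a\in R$ let $\b(a)$ be the pull-back of $\CL_N$ under $Z\to N$, $z\mapsto[a,z]$. We have
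\[[a,zz']=[a,z]\,{}^z[a,z'],\qquad [aa',z]={}^a[a',z]\,[a,z].\]
As $G$ fixes $\CL_N$, the map $\b:R\to Z^*$ is a $G$-equivariant homomorphism. If $N\subseteq A\subseteq Z$ is isotropic, then
\begin{equation}\label{beta}
\Ad(a)^*\CL_A=\b(a)|_A\otimes\CL_A .
\end{equation}
The groups $Z_\pm=NZ^SZ(\pm\l)$ are isotropic, and $Z/N$ is the direct product of its negative, zero and positive parts for $\l$. Hence $J=\ker\b$ is the common stabilizer in $R$ of $\CL_{Z_+}$ and $\CL_{Z_-}$. It is closed and normal in $G$, and contains $T^+N[R,R]$. By Lemma \ref{rigid}, $J$ and $Z'=J\cap Z$ are connected. By Lemma \ref{glue}, $Z'=(Z'\cap Z_+)Z'(-\l)$ is isotropic, so $Z'=N$. A nontrivial connected normal subgroup of $R/N$ meets $Z/N$ nontrivially. Therefore $J=N$. In particular $T^+\subseteq N$ and $Z=R$.

We show that $U=NG(\l)$ is good. By the Bruhat decomposition of $G/R$, it suffices to consider an intertwining element $an$ with $a\in R$, $n\in N_G(S)$. Put $\l'={}^n\l$ and $U'={}^nU=NG(\l')$. Then ${}^n\CL_U=\CL_{U'}$, since both restrict to $\CL_N$. According to the signs for $\l$ and $\l'$, the commutative group $R/N$ is the direct product of four groups $R_{\pm\pm}/N$. Multiplying $a$ by elements of $U$ on the left and $U'$ on the right, we may assume $a\in R_{--}$.

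Since $R_{++}\subseteq U\cap{}^aU'$, formula \eqref{beta} shows that $\b(a)$ is trivial on $R_{++}$. It is also trivial on the isotropic groups $NR(-\l)$ and $NR(-\l')$, because they contain $a$. Hence $\b(a)=1$ and $a\in N$.
\end{proof}

\begin{corollary}\label{descent}
Let $\Gamma\subseteq S$ be a subtorus or a cyclic subgroup. If $U$ is a polarization in $G$, then $U^\Gamma$ is one in $M=Z_G(\Gamma)^\circ$.
\end{corollary}
\begin{proof}
If $m\in M$ intertwines $U^\Gamma$ with itself, it intertwines $U$ with itself by Lemma \ref{rigid}(a). So $P\cap{}^mP$ contains a maximal torus of $G$ together with its centralizer, and is connected by Lemma \ref{rigid}(b). Some maximal torus of this solvable group contains $\Gamma$, and hence lies in $M$. Thus $U^\Gamma$ is good, and Lemma \ref{irr} applies.
\end{proof}

\section{The symmetric quotient}\label{sec:sym}
From now on $p$ is odd, so unipotent elements have unique unipotent square roots. Let $\th$ be an automorphism of $G$ with $\th^2=1$, and put $Y=G/G^{\th,\circ}$. For $y=wG^{\th,\circ}$ write $\th_y=\th_w$, and let $A_y$ be the stabilizer of $y$ in a subgroup $A$. If $A$ is unipotent, then $A_y=A\cap G^{\th_y}$ by Lemma \ref{rigid}(c). Fix a polarization $U$, put $P=SU$, and define
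\[Y_S=\{y;\ \th_y(S)=S\},\qquad Y_+=\{y\in Y_S;\ \CL_0\text{ is trivial on }T^+_y\}.\]
Every connected $\th_y$-stable subgroup has a $\th_y$-stable maximal torus \cite[7.5]{Ste68}.

\begin{lemma}\label{orbits}
(a) $T$ has finitely many orbits on $Y_S$.

(b) For $y\in Y_S$, the group $U_y$ is connected, $P_y=S_yU_y$ and $Py\cap Y_S=Ty$.

(c) If $y,y'\in Y_S$ satisfy $S_y^\circ=S_{y'}^\circ=D$ and $y'\in Z_G(D)y$, then $y'\in Ty$.
\end{lemma}
\begin{proof}
(a) We may assume $\th(S)=S$. The map $w\mapsto w\th(w)\i$ sends $Y_S$ to $N_G(S)$ with finite fibers. Let $n$ be the image of $y$. Any other image in $Tn$ is $tn$ with $\th_y(t)=t\i$, and $a\in T$ acts by $t\mapsto at\th_y(a)\i$. There are finitely many orbits of such $t$ in $S$, and only one in $T^+$ by taking square roots.

(b) By Lemma \ref{rigid}(b), $N=U\cap\th_yU$ is connected. Since $P\cap\th_yP=S\ltimes N$, the first two claims follow. Let $b\in P$ with $by\in Y_S$. Then ${}^{b\i}S$ is $\th_y$-stable, so it equals ${}^nS$ with $n\in N$ and $\tau=n\i\th_y(n)\in T^+$. Replacing $n$ by $n\tau^{1/2}$ gives $n\in U_y$. Now $bn\in N_P(S)=T$, so $by\in Ty$.

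(c) Put $M=Z_G(D)$, $y'=my$ and $c=m\th_y(m)\i\in N_M(S)$. Both $\th_y$ and $\th_{y'}=\Ad(c)\th_y$ fix $D$ and invert $S/D$. Since $c$ acts on $S$ with finite order, $c\in T$. Let $\l=\mu-\th_y\mu$ with $\mu$ regular. Then $Z_M(\l)=T$, and both involutions exchange $M(\l)$ and $M(-\l)$. So $\Lie M=\Lie TM(\l)+\Lie M^{\th_y}$, and likewise for $y'$. The $TM(\l)$-orbits of $y$ and $y'$ are therefore open in $My$, hence equal. Take $m=ut$ with $u\in M(\l)$, $t\in T$. Then $c=u\cdot t\th_y(t)\i\cdot\th_y(u)\i$ lies in $T$. Uniqueness of the factorization in $M(\l)TM(-\l)$ gives $u=1$.
\end{proof}

Call $y\in Y$ \emph{relevant} if $\CL_U$ is trivial on $U_y^\circ$.

\begin{proposition}\label{relevant}
The set of relevant points is $UY_+=\bigsqcup_{y\in T\backslash Y_+}Py$.
\end{proposition}
\begin{proof}
Put $N=(U\cap\th_yU)^\circ$, so that $U_y^\circ=N^{\th_y}$. The local system $\CL\otimes\th_y^*\CL$ on $N$ is $\th_y$-invariant and restricts to $\CL^2$ on $N^{\th_y}$. As $\CL$ has odd order, Lemma \ref{rigid}(a) gives
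\begin{equation}\label{crit}
y\text{ is relevant}\iff\CL=\th_y^*\CL\i\text{ on }(U\cap\th_yU)^\circ .
\end{equation}
Now $(\th_yU,\th_y^*\CL\i)$ is a polarization with respect to $\th_yS$. If $y$ is relevant, Theorem \ref{bruhat} shows that $P\cap\th_yP$ contains a maximal torus of $G$. We may take it $\th_y$-stable, and it is $U$-conjugate to $S$. So $Uy$ meets $Y_S$.

For $y\in Y_S$, Lemma \ref{rigid}(a) for $S$ allows us to test \eqref{crit} on $T^+$. By the same lemma for $\th_y$, it holds there if and only if $y\in Y_+$. Relevance is constant on $P$-orbits, and the union is disjoint by Lemma \ref{orbits}(b).
\end{proof}

\section{Deep level Deligne-Lusztig representations}\label{sec:DL}
\subsection{Euler characteristics}
Let $\CE$ be a local system on a variety $Z$, attached to a torsor $\tilde Z$ under a finite abelian $p$-group and a character of that group. Put $H_c^*=\sum(-1)^iH_c^i$ and $e(Z,\CE)=\dim H_c^*(Z,\CE)$. All actions below lift to $\tilde Z$. Applying \cite[3.2]{DL76} and \cite[10.15]{DM91} to $\tilde Z$ gives the following.
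\begin{itemize}
\item[(E1)] For commuting automorphisms $s$ of order prime to $p$ and $u$ of $p$-power order, $\tr(su;H_c^*(Z,\CE))=\tr(u;H_c^*(Z^s,\CE))$.
\item[(E2)] For a torus $\Delta$ acting on $Z$, $e(Z,\CE)=e(Z^\Delta,\CE)$.
\item[(E3)] For a Galois covering $Z'\to Z$ of degree $n$ prime to $p$, $H_c^*(Z',\CE)$ is a multiple of the regular representation. So $e(Z',\CE)=n\,e(Z,\CE)$, and twisting $\CE$ by a rank one local system of order prime to $p$ does not change $e(Z,\CE)$.
\end{itemize}

\subsection{The representations}
Let $G$ and $S$ be defined over $\Fq$, and put $L(g)=g\i F(g)$. Let $\phi$ be a character of $T^F$ trivial on $[T,T]^F$. Through the Lang isogeny of $T^+/[T,T]$ it defines $\CL_0\in(T^+)^*$, normalized so that $(T^+)^F$ acts on $H_c^*(T^+,L^*\CL_0)$ by $\phi$. Let $U$ be a polarization of $\CL_0$. Then so is $FU$, and $F^*\CL_{FU}=\CL_U$.

Put $X=L\i(FU)$, with the local system $\CL=L^*\CL_{FU}$. The group $G^F\times S^F$ acts by $(g,t):h\mapsto ght\i$. Define a virtual character of $G^F$ by
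\[\CR_T^G(\phi)(g)=|S^F|\i\sum_{t\in S^F}\phi(t)\tr((g,t);H_c^*(X,\CL)).\]
It is independent of $U$ by Corollary \ref{scalar} below.

For $t\in S^F$ put $Z^\circ(t)=Z_G(t)^\circ$. By Corollary \ref{descent}, $X_t=X\cap Z^\circ(t)$ is the variety attached to the polarization $U^t$. For unipotent $u\in Z^\circ(t)^F$ put $Q_t(u)=|S^F|\i\tr(u;H_c^*(X_t,\CL))$.

\begin{proposition}\label{char}
If $g=su\in G^F$ is the Jordan decomposition, then
\[\CR_T^G(\phi)(g)=\sum_{v\in G^F,\ t={}^vs\in S}|Z^\circ(t)^F|\i\phi(t)\,Q_t({}^vu).\]
\end{proposition}
\begin{proof}
We follow \cite[4.2]{DL76}. If $(s,t)$ fixes $h\in X$, then $L(h)\in(FU)^t\subseteq Z^\circ(t)$. By Lang's theorem, $X^{(s,t)}$ is the disjoint union of the $v\i X_t$, where $v\in Z^\circ(t)^F\backslash G^F$ and ${}^vs=t$. By Lemma \ref{rigid}(c), $u$ preserves each piece. Now apply (E1).
\end{proof}

\subsection{The parahoric case}\label{parahoric}
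Let the notation be as in \S\ref{main}. In mixed characteristic $G$ is the perfection of a linear algebraic group. After adjoining to the coordinate ring of that group its image under $\th$, we may assume that $\th$ acts on it. This affects neither points nor cohomology.

Put $s_\a=r_\a/2$. For a point $z$ of the apartment, let $\bU_{\a,z,s}$ be the union of the affine root groups with gradient $\a$ and value at least $s$ at $z$. Put
\[\CU_z=\prod_{\a<0}\bU_{\a,z,s_\a+}\cdot\bT_{0+}\cdot\prod_{\a>0}\bU_{\a,z,s_\a}.\]
This is a group by \cite[Proposition 4.1]{LNYa}, applied over a splitting field. We will use the relation
\begin{equation}\label{sl2}
u_\a(a)u_{-\a}(b)=u_{-\a}\big(\tfrac b{1+ab}\big)\,\a^\vee(1+ab)\,u_\a\big(\tfrac a{1+ab}\big).
\end{equation}

Let $U\supseteq T^+$ be connected, unipotent and $S$-stable. Its preimage in $\bU_\a$ is stable under $\bT_0$, hence under all units, since these are squares. So it is $\bU_{\a,x,f(\a)}$, where $f(\a)$ is the value at $x$ of an affine root with gradient $\a$.

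\begin{proposition}\label{explicit}
(a) $U$ is a polarization if and only if $f(\a)+f(-\a)=r_\a+1$ for all $\a$. In particular, the image of $\CU_x$ is a polarization.

(b) For a polarization $U$ and an $F$-stable subgroup $\Gamma\subseteq S$, we have modulo $2$
\[\dim U^\Gamma/(U\cap FU)^\Gamma\equiv|\{\a\in\Phi_\phi;\ \a>0>F\i\a,\ \a(\Gamma)=1\}|.\]
\end{proposition}
\begin{proof}
(a) Let $M_\a=Z_G((\ker\a)^\circ)$. The group $U\cap M_\a$ is the product of $T^+$ and two root subgroups, and $n=f(\a)+f(-\a)$ is a positive integer. An $S$-invariant multiplicative extension of $\CL_0$ is trivial on root subgroups, so it must be the pull-back under the projection to $T^+$. By \eqref{sl2}, this pull-back is multiplicative if and only if $\CL_0$ becomes trivial along $(a,b)\mapsto\a^\vee(1+ab)$, that is, $n>r_\a$. So the polarizations in $M_\a$ are the groups with $n=r_\a+1$, and Corollary \ref{descent} gives necessity.

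Conversely, assume the equalities. By Corollary \ref{descent}, a polarization in the group $SU$ contains every $U\cap M_\a$, so it is $U$. Thus $U$ is isotropic. Since $\dim U+\sum_\a f(\a)$ is independent of $U$, it has the dimension of a polarization in $G$.

(b) Let $\Psi$ be the set of roots trivial on $\Gamma$. The function $\delta(\a)=f(F\i\a)-f(\a)$ is integral and $\delta(-\a)=-\delta(\a)$. The left side is $\sum_{\Psi}\max(0,\delta)\equiv\sum_{\Psi/\pm}\delta$. Adding to $f$ an odd integral function does not change this parity. So we may take the function $f$ of $\CU_x$, for which the two sides are equal.
\end{proof}

For the image $U$ of $\CU_x$, our definition of $\CR_T^G(\phi)$ is that of \cite[\S4]{LNYb}. Suppose that $\phi$ has a Howe factorization $(G^i,r_i,\phi_i)$. Then $r_\a=r_{i-1}$ for the roots of $G^i$ outside $G^{i-1}$, and $U=T^+I$, where $I$ is the group $\mathcal I^\dagger_{\Lambda,r}$ of \cite{LN26}. The group $I$ is normal in $U$, the group $T'=I\cap T^+$ is connected and $F$-stable, and $\phi$ is trivial on $T'^F$. The Lang covering of $FU/FI=T^+/T'$ pulls back to the covering $L\i(FI)\times^{T'}T^+$ of $X$. So, up to an even shift, $R\Gamma_c(X,\CL)$ is the isotypic part of $R\Gamma_c(L\i(FI),\Ql)$ for $\phi|_{(T^+)^F}$. Hence $\CR_T^G(\phi)$ is the representation of \cite{Nie24} and \cite{LN26}.

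\section{The multiplicity formula}\label{sec:mult}
Let $G$ again be arbitrary, with $\th$ defined over $\Fq$. Let $w\in\Theta^F$, $D=S^{\th_w,\circ}$ and $t\in(S^{\th_w})^F$. Let $\Gamma$ be generated by $D$ and $t$, and define
\[n_w(t)=\dim U^\Gamma/(U\cap FU)^\Gamma,\quad n_w=n_w(1),\quad\e_w(t)=(-1)^{n_w+n_w(t)}.\]
Since $t^2=t\th_w(t)\in D$, the element $t$ acts on $(\Lie U/\Lie(U\cap FU))^D$ with eigenvalues $\pm1$ and determinant $\e_w(t)$. So $\e_w$ is a character. By Proposition \ref{explicit}(b), $(-1)^{n_w}$ and $\e_w$ agree with those of \S\ref{main} in the parahoric case.

The next identity is established in \S\ref{sec:coh}.

\begin{theorem}\label{green}
With $u$ running over the unipotent elements of $(G^\th)^F$,
\[\sum_uQ_1(u)=|T^F|\i\sum_{w\in\Theta^F}(-1)^{n_w}\sum_{\tau\in(T^{+,\th_w})^F}\phi(\tau).\]
\end{theorem}

It implies the following result, which contains Theorems \ref{A} and \ref{B}.

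\begin{theorem}\label{general}
Let $G^{\th,\circ}\subseteq H\subseteq G^\th$ be $F$-stable, and let $\chi$ be a character of $H^F$ of order prime to $p$. Then \eqref{formula} holds.
\end{theorem}
\begin{proof}
The group $H^F$ contains all unipotent elements of $(G^\th)^F$, and $\chi$ is trivial on them. By Proposition \ref{char},
\[\sum_{h\in H^F}\CR_T^G(\phi)(h)\chi(h)\i=\sum_{t\in S^F}\frac{\phi(t)}{|Z^\circ(t)^F|}\sum_{v\in G^F,\ t\in{}^vH}{}^v\chi(t)\i\sum_uQ_t(u),\]
where $u$ runs over the unipotent elements of $(Z^\circ(t)^{\th_v})^F$. Theorem \ref{green} for $(Z^\circ(t),\th_v)$ turns the last sum into a sum over those $z\in Z^\circ(t)^F$ for which $w=zv\in\Theta^F$, with signs $(-1)^{n_w(t)}$. We have $w\i tw=v\i tv$, and each $w$ occurs $|Z^\circ(t)^F|$ times. The right side therefore equals
\begin{align*}
&|T^F|\i\sum_{w\in\Theta^F}\ \sum_{t\in(S\cap{}^wH)^F}(-1)^{n_w(t)}\phi(t)\,{}^w\chi(t)\i\sum_{\tau\in(T^{+,\th_w})^F}\phi(\tau)\\
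&\qquad=|T^F|\i\sum_{w\in\Theta_{\phi,\chi}}(-1)^{n_w}|(T\cap{}^wH)^F|.
\end{align*}
Divide by $|H^F|$ and use $|T^FwH^F|=|T^F||H^F|/|(T\cap{}^wH)^F|$.
\end{proof}

For parahoric versions of the next statement see \cite{Nie24}, \cite{LNYa} and \cite{LNYb}.

\begin{corollary}\label{scalar}
$\CR_T^G(\phi)$ does not depend on $U$. Its inner product with itself is the order of the stabilizer of $\phi$ in $W^F$.
\end{corollary}
\begin{proof}
Let $U,U'$ be polarizations. Then $U\times U'$ is good for $\phi\boxtimes\phi\i$, hence a polarization in $G\times G$. Lefschetz numbers are integers, so $\CR_T^G(\phi\i)$ is dual to $\CR_T^G(\phi)$. Apply Theorem \ref{general} to the exchange of the factors. Each $S^{\th_w,\circ}$ is now a twisted diagonal with centralizer $T\times T$, so $n_w=0$ and $\e_w=1$. Hence the characters attached to $U$ and $U'$ have the stated inner product. Their difference thus has norm zero.
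\end{proof}

\subsection{Sharpness}\label{sharp}
In both examples $T$ is diagonal, $\phi=1$ and $j=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We take $U=FU$, so that $\CR_T^G(1)$ is the permutation representation on $\mathbb P^1(\Fq)$.

Let $q$ be even, $G=\mathrm{SL}_2$, $\th=\Ad(j)$ and $\chi=1$. Then $H$ is a maximal unipotent subgroup, and the left side of \eqref{formula} is $2$. The involutions in $N_G(T)^F$ form one $T^F$-class, so the right side has a single term.

Let $q$ be odd, $G=\mathrm{SL}_2(\overline{\mathbb F}_q[t]/(t^2))$ and $\th=\Ad(\mathrm{diag}(1,-1))$, so that $H=T$. Let $\chi$ have order $p$. The left side of \eqref{formula} is $0$. All terms on the right equal $1$, and a $w$ with $\th_w=\Ad(j)$ contributes, because then $T\cap{}^wH=\{\pm1\}$.

\section{A vanishing result}\label{sec:van}
For the moment let $H$ be any connected $F$-stable subgroup and $Y=G/H$. Define relevant points as in \S\ref{sec:sym}. Put
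\[\Sigma=\{(u,y)\in FU\times Y;\ y=uF(y)\},\]
with the local system $\CL$ pulled back from $FU$. By Lang's theorem for $H$, the map $g\mapsto(L(g),g\i H)$ identifies $H^F\backslash X$ with $\Sigma$.

\begin{proposition}\label{vanish}
The direct image with compact supports of $\CL$ under $\Sigma\to Y$ vanishes at every point that is not relevant.
\end{proposition}
\begin{proof}
The fiber over $y$ is empty or a coset of $F(U_y)$. If $y$ is not relevant, then on each component $\CL$ is a translate of a nontrivial multiplicative local system.
\end{proof}

Now let $H=G^{\th,\circ}$, and let $\Sigma_y$ be the part of $\Sigma$ over $Py$. By Propositions \ref{relevant} and \ref{vanish},
\begin{equation}\label{strata}
e(\Sigma,\CL)=\sum_{y\in T\backslash Y_+}e(\Sigma_y,\CL).
\end{equation}

\begin{proposition}\label{reduce}
Let $y\in Y_+$ and $D=S_y^\circ$. Then $e(\Sigma_y,\CL)=0$ unless $Ty$ is $F$-stable. If $F(y)=y$, then $e(\Sigma_y,\CL)=|(S/D)^F|\,e(Z_y,\CL\boxtimes\CL)$, where
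\[Z_y=\{(u_1,u_2,\omega)\in U^D\times(FU)^D\times Sy;\ y=u_1u_2\omega\}.\]
\end{proposition}
\begin{proof}
By Lemma \ref{orbits}(b), the map $U\times Sy\to Py$, $(v,\omega)\mapsto v\omega$, is the affine space fibration $P/S_y\to P/P_y$. Pull $\Sigma_y$ back along it and put $u_1=v\i$, $u_2=uF(v)$. Since $F^*\CL_{FU}=\CL_U$, we get $e(\Sigma_y,\CL)=e(\Sigma',\CL\boxtimes\CL)$, where
\[\Sigma'=\{(u_1,u_2,\omega)\in U\times FU\times Sy;\ \omega=u_1u_2F(\omega)\}.\]
The torus $\Delta=\{t\in S;\ L(t)\in F(S_y)\}^\circ$ has dimension $\dim D$ and acts on $\Sigma'$ by $({}^tu_1,{}^tu_2,t\omega)$. By (E2) we may replace $\Sigma'$ by $\Sigma'^\Delta$. Suppose that this is not empty. Then $\Delta\subseteq S_y$, so $\Delta=D$. This forces $D\subseteq F(S_y)$, whence $F(D)=D$. A fixed point has $u_1,u_2\in Z_G(D)$, so $F(y)\in Z_G(D)y$. By Lemma \ref{orbits}(c), $F(y)\in Ty$.

Let $F(y)=y$, so that $\Delta=D$. Pull back $\Sigma'^D$ and $Z_y$ along the covering $S/D\to Sy$, whose degree is prime to $p$. We obtain the varieties of triples $(u_1,u_2,s)$ with $sy=u_1u_2F(s)y$ and with $y=u_1u_2sy$. The map $(u_1,u_2,s)\mapsto({}^{s\i}u_1,{}^{s\i}u_2,L(s))$ makes the first an $(S/D)^F$-torsor over the second. It respects the local systems, because $S/D$ acts on the central extensions of $U^D$ and $(FU)^D$. Now apply (E3).
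\end{proof}

\section{The cohomology of $Z_y$}\label{sec:coh}
Fix $y\in Y_+^F$, and put $D=S_y^\circ$ and $M=Z_G(D)$. The group $M_y$ is connected, so $My$ is the symmetric quotient of $(M,\th_y)$. By Corollary \ref{descent}, $U_1=U^D$ and $U_2=FU_1$ are polarizations in $M$. Put $P_i=SU_i$ and $O_i=P_iy$. The orbits $O_1$ and $O_2=F(O_1)$ have the same dimension $o$, and they are affine because $P_i$ is connected solvable. Put $m=\dim U_i$ and $d=\dim U_1/(U_1\cap U_2)$.

\begin{proposition}\label{sign}
We have $e(Z_y,\CL\boxtimes\CL)=(-1)^d$.
\end{proposition}

\subsection{Intertwining functors}
Choose a Kummer local system $\CN_S$ on $S$, pulled back from $S/D$, with two properties:
\begin{itemize}
\item[(i)] it is nontrivial on $S_{y'}^\circ$ for each $y'\in Y_S\cap My$ with $S_{y'}^\circ\ne D$;
\item[(ii)] its stabilizer in $N_M(S)/T$ is trivial.
\end{itemize}
This is possible, since (i) concerns finitely many tori strictly containing $D$, and $N_M(S)/T$ acts faithfully on $S/D$. Let $\CM_i=\CL_{U_i}\boxtimes\CN_S$, a multiplicative local system on $P_i$.

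Let $\CN$ be one of the finitely many Kummer systems on $Sy=S/S_y$ that pull back to $\CN_S$. As $y$ is relevant, $\CL\boxtimes\CN$ descends along $U_i\times Sy\to O_i$. Let $\CF_i^\CN$ be its extension by zero to $My$. Write $*$ for convolution with compact supports, put $c=2m-d$, and define functors on complexes on $My$ by
\[I_i(\CF)=\CL_{U_i}*\CF[c].\]

\begin{lemma}\label{functors}
Let $\CF=\CF_2^\CN$.

(a) Each cohomology sheaf of $I_1\CF$ is a direct sum of sheaves $\CF_1^{\CN'}$.

(b) $\CH^jI_1\CF=0$ for $j<0$.

(c) $I_2I_1\CF\cong\CF$.

\noindent The same holds with the indices $1$ and $2$ exchanged.
\end{lemma}
\begin{proof}
(a) Let $vs\in U_1S$ act on $U_1\times My$ by $(u,z)\mapsto(v\,{}^su,sz)$. By base change, the pull-back of $I_1\CF$ under the action map of $P_1$ is $\CM_1\boxtimes I_1\CF$. So if the stalk at $z$ is nonzero, $\CM_1$ is trivial on $(P_1)_z^\circ$. By Proposition \ref{relevant}, $P_1z$ contains some $y'\in Y_S$. By (i), $S_{y'}^\circ=D$, and Lemma \ref{orbits}(c) gives $z\in O_1$. On $O_1$, each cohomology sheaf is $\CF_1^\CN$ tensored with a local system that becomes constant on $P_1$. That local system is a sum of characters of $\pi_0((P_1)_y)=S_y/D$.

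(b) The group $U_1\cap U_2$ is connected and $\CL_{U_1}=\CL_{U_2}$ on it. Choose a section, so that $U_1\cong\mathbb A^d\times(U_1\cap U_2)$. Then $I_1\CF=f_!(\CL\boxtimes\CF)[d]$, where $f:\mathbb A^d\times O_2\to My$ is the action map. This map is affine. By Artin's theorem \cite[4.1.2]{BBD82}, $I_1\CF[o]$ lies in perverse degrees $\ge0$. By (a) it vanishes off $O_1$ and is lisse on $O_1$, which is smooth of dimension $o$. This gives (b).

(c) Split $U_1$ into $U_1\cap U_2$ and its complement. The first part contributes $\CF[2c-2m-2(m-d)]=\CF$ to $I_2I_1\CF$. Let $\CL'$ be the restriction of $\CL_{U_1}$ to the complement. Up to shift, $\CF$ is a direct summand of $\CM_2*\CF=R\Gamma_c(P_2,\Ql)\otimes\CF$. So it suffices to show that the complex $\CA=\CL_{U_2}*\CL'*\CM_2$ on $M$ is zero.

As in (a), $\CA$ transforms by $\CM_2$ under left and right translation. If $\CA_g\ne0$, then $\CM_2={}^g\CM_2$ on $(P_2\cap{}^gP_2)^\circ$. By Theorem \ref{bruhat}, $g\in P_2nP_2$ with $n\in N_M(S)$, and $n$ then fixes $\CN_S$. By (ii), $g\in P_2$. But $\CA$ vanishes off $U_2(U_1\smallsetminus U_2)P_2$, which does not meet $P_2$.
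\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
By Lemma \ref{functors} there is a first quadrant spectral sequence $E_2^{a,b}=\CH^aI_2(\CH^bI_1\CF)$ converging to $\CF$ in degree zero, and likewise with $1,2$ exchanged. So $\CH^0I_1$ and $\CH^0I_2$ are given by mutually inverse matrices of non-negative integers. They are therefore bijections between the sheaves $\CF_2^\CN$ and the sheaves $\CF_1^{\CN'}$.

Suppose that $\CH^jI_1$ or $\CH^jI_2$ is nonzero on one of these sheaves, with $j>0$ minimal. By symmetry assume it is $\CH^jI_2$. Then $E_2^{j,0}\ne0$ for some $\CF$. No differential leaves this term, and those entering it come from rows $0<b<j$, which vanish. This contradicts the abutment. Hence $I_1\CF_2^\CN=\CF_1^{\CN'}$ for some $\CN'$.

So the stalk of $\CL_{U_1}*\CF_2^\CN$ at $y$ has Euler characteristic $(-1)^c=(-1)^d$. This stalk is the cohomology of $\{(u,z)\in U_1\times O_2;\ uz=y\}$, over which $Z_y$ is an affine space fibration. Thus $e(Z_y,\CL\boxtimes\CL\boxtimes\CN)=(-1)^d$, and (E3) removes $\CN$.
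\end{proof}

\subsection{Proof of Theorem \ref{green}}
Let $H=G^{\th,\circ}$. By (E1), elements of $H^F$ that are not unipotent have trace zero on $H_c^*(X,\CL)$. Hence
\[\sum_uQ_1(u)=|H^F||S^F|\i e(\Sigma,\CL).\]
An $F$-stable $T$-orbit in $Y_+$ contains a point $y=wH$ with $w\in\Theta^F$. By Propositions \ref{reduce} and \ref{sign} it contributes $(-1)^{n_w}|(S/D)^F|$ to \eqref{strata}. It has $|(S/D)^F||(T^+)^F|/|(T_y^+)^F|$ rational points, and $n_w$ and $|(T_y^+)^F|$ are the same for all of them. Therefore
\[\sum_uQ_1(u)=|T^F|\i\sum_{w\in\Theta^F,\ wH\in Y_+}(-1)^{n_w}|(T^{+,\th_w})^F|.\]
Finally, $wH\in Y_+$ if and only if $\phi$ is trivial on $(T^{+,\th_w})^F$. \qed

\section{Proof of Theorem \ref{C}}\label{sec:sc}
We keep the hypotheses of Theorem \ref{C} and the notation of \S\ref{parahoric}. The bounded subgroups of $\bG$ below are pro-algebraic, and we apply earlier results to their finite-dimensional quotients. We identify $S$ with its Teichm\"uller lift, so that $\bT=Z_\bG(S)$.

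\subsection{The inducing subgroup}
Let $\CK^+=\bT_{0+}\prod_\a\bU_{\a,x,s_\a+}$ be the intersection of the groups $\CU_x$ for all positive systems. Let $\CK$ be generated by these groups and $S$. Both $\CK^+$ and $\CK$ are $F$-stable. Let $K^+,K$ be their images in $G$.

\begin{lemma}\label{K}
$\CK$ normalizes $\CK^+$ and fixes $\CL$ on it. If $\bN$ is the unipotent radical of a parabolic subgroup containing $\bT$, then $\CK\cap\bN$ is generated by the groups $\bU_{\a,x,s_\a}\subseteq\bN$.
\end{lemma}
\begin{proof}
By \cite[Corollary 3.3]{LNYa}, for $\b\ne-\a$ the commutator of affine root groups with gradients $\a,\b$ and values $a,b\ge0$ at $x$ lies in a product of groups $\bU_{\gamma,x,a+b+m}$. Here $m\ge0$ satisfies $s_\gamma\le m$ or $r_\gamma\le m+\max(r_\a,r_\b)$. In both cases $s_\gamma\le s_\a+s_\b+m$. With \eqref{sl2} this gives normality. Each $S\CU_x$ fixes $\CL$, because $\CL$ extends to $\CU_x$.

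The group $\CK\cap\bN$ is $S$-stable, so it is generated by its intersections with the root groups. Suppose that $u_\a(a)\in\CK$ has level $e<s_\a$. By \eqref{sl2}, conjugation by it makes $\CL$ nontrivial on $\bU_{-\a,x,r_\a-e}\subseteq\CK^+$. This contradicts the invariance of $\CL$.
\end{proof}

Take for $U$ the image of $\CU_x$. Then $X=\bigsqcup_{g\in G^F/K^F}g(X\cap K)$, so $\CR_T^G(\phi)$ is induced from $\CR_T^K(\phi)$. By Corollary \ref{scalar}, $\rho=\pm\CR_T^K(\phi)$ is irreducible. Extend it by $\phi$ to $J=\bZ^F\CK^F$, which contains $\bT^F=\bZ^F\bT_0^F$. Then $\pi(\phi)=\cind_J^{\bG^F}\rho$.

On each coset $K^+g\subseteq X\cap K$, the local system is $L^*\CL_{K^+}$ by Lemma \ref{K}. So $(\CK^+)^F$ acts on $\rho$ by the character $\psi^{\pm1}$ attached to $\CL$.

\subsection{Intertwining in $\bG$}
The proof of the next lemma adapts the idea behind Roche's types for the principal series \cite{Roc98}.

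\begin{lemma}\label{affine}
Let $(\CU,\CL)$ and $(\CU',\CL')$ be two of the pairs of \S\ref{parahoric}. They may belong to different tori, points and characters, defined over a finite unramified extension of $k$. If $\CL=\CL'$ on $(\CU\cap\CU')^\circ$, then $S\CU\cap S'\CU'$ contains a torus of dimension $\dim S$.
\end{lemma}
\begin{proof}
Let $k'$ be a finite unramified field of definition that splits the tori, with residue field $E$. Define regular characters using the full Weyl group $\mathbf W$ of $\bG$. Let $\xi$ be regular, and let $v\ne0$ be a $\xi\psi$-eigenvector of $(S\CU)(k')$ in an irreducible smooth representation $\tau$ of $\bG(k')$. Let $\bN$ be generated by the positive root groups. We claim that $v$ has nonzero image in the Jacquet module $\tau_\bN$.

Write $\CU=\CU_z$, and move $z$ along a ray in a regular dominant direction. The group $\CU_z$ changes at a discrete set of points; its positive root subgroups grow and its negative ones shrink. Just before such a point $z$, it equals the group attached to $z$ and the opposite positive system. So the old and the new group both give polarizations in $\bG_{z,0}/\bG_{z,r+}$. By Lemma \ref{irr}, the projection from the old eigenspace in $\tau$ to the new one is injective. This projection is averaging over $(\CU_z\cap\bN)(k')$. These groups exhaust $\bN(k')$, which proves the claim.

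Hence the cuspidal support of $\tau$ determines $\mathbf W\xi$. Suppose that $\xi\psi=\xi'\psi'$ on $(S\CU\cap S'\CU')(k')$, with $\xi'$ regular. The two idempotents in the Hecke algebra then have nonzero product, so some irreducible $\tau$ contains both characters \cite[2.20]{BZ76}. For fixed $\xi$ there are thus at most $|\mathbf W|$ such $\xi'$. Now apply Lemma \ref{count}, whose proof involves only a finite-dimensional quotient of the intersection.
\end{proof}

\begin{proposition}\label{fixed}
If $\rho$ has a nonzero linear form invariant under $(\CK\cap\bG^\th)^F$, then $\th(x)=x$ and $\th(\CK)=\CK$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{vanish} to $K$ and the image $H$ of $(\CK\cap\bG^\th)^\circ$. Since $\rho^{H^F}\ne0$, there is a relevant point. So some $\CK$-conjugate $\CU$ of $\CU_x$ has $\CL$ trivial on $(\CU\cap\bG^\th)^\circ$. As in \eqref{crit}, $\CL=\th^*\CL\i$ on $(\CU\cap\th\CU)^\circ$. By Lemma \ref{affine}, $\CK\cap\th\CK$ contains a torus $S'$ of dimension $\dim S$, which we may take $F$-stable.

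The $k$-torus $\bT'=Z_\bG(S')$ is $\CK$-conjugate to $\bT$ and $\th\CK$-conjugate to $\th\bT$. So its apartment contains $x$ and $x'=\th(x)$. The pairs $(\CK,\CK^+)$ and $(\th\CK,\th\CK^+)$ are built from $\bT'$ at the points $x$ and $x'$. They use the same numbers $s_\a$, because $\CL=\th^*\CL\i$ on $\bT'_{0+}$. It remains to show that $x'=x$.

Otherwise the roots of $\bT'$ with $\a(x'-x)>0$ define the unipotent radical $\bN$ of a proper parabolic $k$-subgroup. By Lemma \ref{K}, $\CK\cap\bN\subseteq\th\CK^+$. The local system $\th^*\CL$ is $S'$-invariant, hence trivial on $\CK\cap\bN$. For $n\in(\CK\cap\bN)^F$ we thus have $m=\th(n)\in(\CK^+)^F$ and $\psi(m)=1$. The element $c=m\i n\i mn\in(\CK^+)^F$ satisfies $\psi(c)=1$ and $\th(c)=c\i$. So $h=nmc^{1/2}$ is fixed by $\th$, and $\rho(h)=\rho(n)$. The linear form is therefore invariant under $(\CK\cap\bN)^F=J\cap\bN$. By Mackey's formula $\pi(\phi)_\bN\ne0$, contradicting supercuspidality.
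\end{proof}

\subsection{End of the proof}
First we show that $(-1)^{n_w}$ is the same for all $w\in\Theta_\phi$. For such $w$, the involution $\th_w$ fixes $x$ by ellipticity and inverts $\CL_0$. So it preserves the $r_\a$, the set $\Phi_\phi$ and the group $\CK$. Call an $F$-orbit of roots symmetric if it is stable under $-1$. Counting sign changes along orbits shows that $n_w$ has the parity of the number of symmetric orbits in $\Phi_\phi$ on which $\th_w=-1$. On a symmetric orbit that it preserves, $\th_w$ acts by $\pm1$. So it suffices to show that $\th_w$ fixes no root in $\Phi_\phi$; then $n_w$ has the parity of the number of all symmetric orbits in $\Phi_\phi$.

A fixed root has $r_\a=0$. So the fixed roots in $\Phi_\phi$ form an $F$-stable subsystem $\Psi$ of the roots of the reductive quotient of $G$. If $v\in W(\Psi)^F$ and $t\in T^F$, then $t\i v(t)\in(T^{\th_w,\circ})^F$, where $\phi$ is trivial. Our hypothesis on $\phi$ gives $W(\Psi)^F=1$. The Lang map of $W(\Psi)$ is then bijective, so $F$ preserves a positive system of $\Psi$ and fixes its longest element. Hence $\Psi=\emptyset$.

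By Mackey's formula,
\[\Hom_{(\bG^\th)^F}(\pi(\phi),1)=\prod_{g\in J\backslash\bG^F/(\bG^\th)^F}\Hom_{J\cap\bG^{\th_g}}(\rho,1).\]
Unless $\th_g$ preserves $x$ and $\CK$, the factor vanishes by Proposition \ref{fixed}, and the double coset does not meet $\Theta_\phi$. So we may assume that $\th$ preserves $x$ and $\CK$, and we must show that
\begin{equation}\label{last}
\dim\Hom_{J^\th}(\rho,1)=|\bT^F\backslash(\Theta_\phi\cap J)/J^\th|.
\end{equation}

Let $A=\bG_{x,r+}^F$ and $\bar J=J/A$. As $A$ is pro-$p$, taking $\th_w$-fixed points in $J$ or $\bT^F$ commutes with reduction modulo $A$. If $\th_w$ preserves the image of $S$ in $K$, it permutes the $A$-conjugates of $\bT$. By coprime action, those it fixes form exactly one $A^{\th_w}$-orbit. So both sides of \eqref{last} can be computed in $\bar J$.

The image of $\bZ^F$ in $\bar J$ is finitely generated. As $p$ is odd, its $p$-power torsion has a $\th$-stable complement $\Lambda$. Then $\bar J=\Lambda K^F$ and $\Lambda\cap K^F\subseteq S^F$. Every element of $\bar J$ is uniquely a commuting product $su$, where $u\in K^F$ is unipotent and $s$ is an element of $\Lambda$ times a semisimple element. Proposition \ref{char} holds for $su$ with $\Lambda S^F$ in place of $S^F$.

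If $\phi$ is nontrivial on $\Lambda^\th$, both sides of \eqref{last} vanish. Otherwise average the character over the finite group $\bar J^\th/\Lambda^\th$. The computation in the proof of Theorem \ref{general}, for the group $K$, gives
\[\pm\dim\Hom_{J^\th}(\rho,1)=\sum_{w}(-1)^{n_w}\frac{|(\Lambda T^F)^{\th_w}/\Lambda^\th|}{|\bar J^\th/\Lambda^\th|},\]
where $w$ runs over the image of $\Theta_\phi\cap J$ in $\Lambda T^F\backslash\bar J=T^F\backslash K^F$. Each $\bar J^\th$-orbit contributes $(-1)^{n_w}$. These signs are all equal, so \eqref{last} follows. \qed

\end{document}
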